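\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pff}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\phi}{\varphi}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\Izh}{\dim_{\mathrm{Izh}}}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Similarity and isotropy indices]{Similarity and isotropy
indices of quadratic forms in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quadratic forms of the same dimension are called Vishik equivalent
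if they have the same isotropy index over every extension of the base
field. Izhboldin's theorem states that Vishik equivalent nondegenerate
forms of odd dimension are similar. We prove this for all anisotropic
forms of odd dimension in characteristic $2$, with no restriction on the
radical. For totally singular forms, this answers a question of
Zemkov\'a in every odd dimension. In even dimension, we construct Vishik
equivalent nonsimilar forms with radical of any prescribed even dimension
at least $4$, and we answer Zemkov\'a's question for totally singular
forms whose first two higher isotropy indices equal $1$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Vishik \cite{v}, two projective quadrics over a field
$F$ of characteristic not $2$ have isomorphic Chow motives exactly when
the underlying nondegenerate forms have the same dimension and the same
isotropy index over every field extension of $F$. This condition makes
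sense for arbitrary quadratic forms in any characteristic, and forms
satisfying it are called \emph{Vishik equivalent}. Similar forms are
Vishik equivalent. In 1998, Izhboldin \cite{i1} proved the converse for
forms of odd dimension. In even dimension the converse generally fails
\cite{i1,i2}, although it holds over various special fields
\cite{h-mot}.

In characteristic $2$, Izhboldin's theorem is known when the radical has
dimension $1$, that is, when the quadrics are smooth
\cite[Th.~27.3]{ekm}. An anisotropic form may, however, have a radical
of any dimension. That similarity and isotropy remain closely related
for such forms is suggested by the work of Hoffmann \cite{h-sim}. He
shows that similarity descends along odd degree extensions, and along
separable algebraic extensions for totally singular forms. In both
situations the isotropy index is unchanged. Zemkov\'a \cite{z} asked
whether Vishik equivalent totally singular forms are similar. She
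obtained a positive answer for several families, among them
quasi-Pfister forms, certain of their neighbors, and minimal forms (those
of largest possible norm degree). She also showed that the analogous
statement for quasilinear $p$-forms is false for $p>3$.

Our main result, Theorem \ref{main}, removes the nondegeneracy hypothesis
from Izhboldin's theorem: \emph{two anisotropic quadratic forms of the
same odd dimension over a field of characteristic $2$ are similar if and
only if they are Vishik equivalent.}

The classical proof has two steps. One first uses the determinant to find
the similarity factor. One then shows that the difference of the two
forms, if nonzero, leads to a Pfister form of impossible dimension.
Neither step is available for singular forms. A totally singular form has
no determinant in $F^*/F^{*2}$, since $\qf{a,b}\cong\qf{a,a+b}$. Moreover,
the forms which replace Pfister forms in the second step are those of
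nondefective height $1$, whose classification is an open problem (see
\cite{sz}).

For the first step, we attach to a totally singular form of odd dimension
a polynomial with coefficients in $F^{1/2}$, namely the radical vector of
a generic alternating form. Its coefficients recover the quadratic form,
and we show that its prime factors are determined by the isotropy indices.
This settles the totally singular case (Theorem \ref{tsodd}). For the
second step, we avoid any classification by computing modulo $2$ the
degree of a sum of two rational maps between affine quadrics. It turns out
that a form with given anisotropic radical of odd dimension is determined
up to \emph{isometry} by its isotropy indices over separable extensions
(Theorem \ref{iso}).

Some restriction on the dimension is necessary also for singular forms,
see Proposition \ref{counter}. For totally singular forms of even
dimension we obtain positive answers in Corollary \ref{multiple} and
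Theorem \ref{rigid}. The latter contains Zemkov\'a's theorem on minimal
forms in dimension at least $4$, and it only requires isotropy over one
function field. We do not settle her question for all forms of even
dimension.

In \S~2 we fix notation and state the results that we quote. \S~3 contains
a lemma on products of subspaces, which is applied to totally singular
forms in \S~4. The degree computation is carried out in \S~5 and the main
theorem is proved in \S~6. Forms of even dimension are the subject of \S~7.

\section{Basic definitions and facts}

All fields have characteristic $2$, and separable extensions need not be
algebraic. Our general references are \cite{ekm} for quadratic forms and
\cite{f} for Chow groups. A variety is an integral separated scheme of
finite type over a field.

We write $[a,b]=ax^2+xy+by^2$, $\HH=[0,0]$ and
$\qf{a_1,\ldots,a_s}=\sum a_ix_i^2$. Every quadratic form decomposes as
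$\phi\cong\phi_{\ns}\perp\sigma$ with $\phi_{\ns}$ nonsingular and
$\sigma$ totally singular. The form $\sigma$ is the restriction of $\phi$
to the radical of its polar form, and we also call it the radical of
$\phi$. By a subform we mean the restriction to any subspace. The
\emph{isotropy index} $i(\phi)$ is the largest dimension of a subspace on
which $\phi$ vanishes, and $\phi_{\an}$ denotes the anisotropic part. If
$\sigma$ is anisotropic, then
$\phi\cong(i(\phi)\times\HH)\perp\phi_{\an}$. In that case, for
$\dim\phi_{\ns}=\dim\psi_{\ns}$, one has
\begin{equation}\label{witt}
\phi_{\ns}\perp\sigma\cong\psi_{\ns}\perp\sigma
\quad\Longleftrightarrow\quad
(\phi_{\ns}\perp\psi_{\ns}\perp\sigma)_{\an}\cong\sigma,
\end{equation}
see \cite[Prop.~2.1]{h-sim}. The isotropy index does not change under
purely transcendental extensions, nor under extensions of odd degree
(Springer's theorem). For totally singular forms it does not change under
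any separable extension \cite[Prop.~5.3]{h-pf}.

Let $\phi$ be anisotropic of dimension at least $2$, with projective
quadric $X_\phi$ and function field $F(\phi)$. The nonsmooth locus of
$X_\phi$ is the quadric of the radical, so $F(\phi)/F$ is separable unless
$\phi$ is totally singular. Put
$$i_1(\phi)=i(\phi_{F(\phi)}),\qquad \Izh\phi=\dim\phi-i_1(\phi).$$
If $\dim\phi\geq3$ and $\phi$ is isotropic over a separable extension $L$,
then $L(\phi)/L$ is purely transcendental, and hence
$i(\phi_L)\geq i_1(\phi)$. For anisotropic forms we write
$\phi\approx\psi$ if each is isotropic over the function field of the
other. This is an equivalence relation \cite[Prop.~22.16]{ekm}. A subform
$\phi'$ of codimension less than $i_1(\phi)$ satisfies $\phi'\approx\phi$.

We shall use the following two theorems, both valid for singular forms.
The first is Totaro's extension of results of Karpenko and Merkurjev.

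\begin{theorem}[{\cite[Theorems 3.1, 5.1, 5.2]{t}}]\label{kmt}
Let $\phi$ be an anisotropic form over $F$ of dimension at least $2$.
\begin{enumerate}
\item[(i)] Let $Y$ be a complete $F$-variety all of whose closed points
have even degree. If $Y_{F(\phi)}$ has a closed point of odd degree, then
$\dim Y\geq\Izh\phi-1$.
\item[(ii)] If an anisotropic form $\psi$ becomes isotropic over $F(\phi)$,
then $\Izh\phi\leq\Izh\psi$, with equality if and only if
$\phi\approx\psi$.
\item[(iii)] If $i_1(\phi)=1$, then every rational map
$X_\phi\dashrightarrow X_\phi$ has odd degree.
\end{enumerate}
\end{theorem}

The second is the Hoffmann--Totaro conjecture, whose proof was completed by
Karpenko after work of Scully and Primozic.

\begin{theorem}[\cite{k}]\label{ht}
Let $\phi$ be anisotropic of dimension at least $2$. Then $\Izh\phi$ is
divisible by the least power of $2$ that is $\geq i_1(\phi)$.
\end{theorem}

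Totally singular forms will be treated as subspaces of fields. Let $K/F$ be
a finite extension with $K^2\subseteq F$. An $F$-subspace $V\subseteq K$
carries the anisotropic totally singular form $\phi_V(x)=x^2$, and
$\phi_{\gamma V}\cong\gamma^2\phi_V$ for $\gamma\in K^*$. Any two
anisotropic totally singular forms arise in this way from a common $K$,
since $\qf{a_1,\ldots,a_s}$ corresponds to $\sum F\sqrt{a_i}$. For a field
extension $k/F$, the ring $K_k=K\otimes_Fk$ is local. All its squares lie
in $k$, and its maximal ideal $\mathfrak m$ consists of the elements of
square zero. Thus
\begin{equation}\label{defect}
i\bigl((\phi_V)_k\bigr)=\dim_k(V_k\cap\mathfrak m).
\end{equation}

\section{Products of subspaces in purely inseparable extensions}

For subspaces $A,B$ of a field extension, $AB$ denotes the span of all
products $ab$ with $a\in A$, $b\in B$. The proof of the next lemma is
modelled on the parity argument of Hopf, Stiefel and Behrend for
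nonsingular bilinear maps.

\begin{lem}\label{hopf}
Let $P/k$ be a finite field extension with $P^2\subseteq k$. Let $A$, $B$,
$A'$, $B'$, $C$ be $k$-subspaces of $P$ such that
$$\dim A=\dim A',\quad \dim B=\dim B',\quad
AB\subseteq C,\quad A'B'\subseteq C.$$
If $C=s(A+B)$ for some nonzero $s\in A\cap B$, then $A'\cap B'\neq0$.
\end{lem}

\begin{proof}
Replace $A$ by a subspace $A_0$ with $A_0\cap B=ks$ and $A_0+B=A+B$, and
replace $A'$ by any subspace of dimension $\dim A_0$. We may thus assume
$A\cap B=ks$. Note that $k=ks^2\subseteq C$, and that
$$\dim C/k=(\dim A-1)+(\dim B-1).$$
Multiplication defines a section of the bundle
$\mathcal E=(C/k)\otimes\mathcal O(1,1)$ on $\PP(A)\times\PP(B)$. The rank
of $\mathcal E$ equals the dimension of the base.

Let $([a],[b])$ be a zero of this section over an extension $k'/k$ of odd
degree. Then $P\otimes_kk'$ is a field in which $ab$ and $a^2$ are nonzero
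elements of $k'$. Hence $b\in k'a$. It follows that $([s],[s])$ is the only
closed point of odd degree in the zero scheme. The differential of the
section at this point is the isomorphism
$$A/ks\oplus B/ks\longrightarrow C/k,\qquad (a,b)\longmapsto s(a+b),$$
so the point is isolated and reduced. The top Chern class of $\mathcal E$
is therefore represented by a zero-cycle on the zero scheme in which this
point has multiplicity $1$ \cite[Prop.~14.1]{f}. So its degree is odd.

The corresponding bundle on $\PP(A')\times\PP(B')$ has the same top Chern
number. Its section given by multiplication must then vanish at a closed
point of odd degree. As before, such a point is of the form $([a],[a])$,
and so $A'\cap B'\neq0$.
\end{proof}

\section{Similarity of totally singular forms of odd dimension}

Fix a finite extension $K/F$ with $K^2\subseteq F$. Let
$\lambda_1,\ldots,\lambda_N$ be a basis of the space of $F$-linear maps
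$K\to F$ that vanish on $F$. With variables $t=(t_1,\ldots,t_N)$, consider
the $F[t]$-linear map and the bilinear form
$$\lambda=\sum_it_i\lambda_i:K[t]\longrightarrow F[t],\qquad
b(x,y)=\lambda(xy).$$
The form $b$ is alternating, because squares lie in $F[t]$.

Let $\rho\in K[t]$ be irreducible. The prime ideal $\rho K[t]\cap F[t]$ is
generated by a divisor of $\rho^2$. So either $\rho$ is a scalar multiple
of a prime element of $F[t]$, or $\rho^2$ is prime in $F[t]$. In the second
case we call $\rho$ \emph{ramified}, and we write $F_\rho$ for the fraction
field of $F[t]/(\rho^2)$.

Let $k=F(t)$ or $k=F_\rho$. The derivations
$\partial_i=\partial/\partial t_i$ annihilate $\rho^2$, so in both cases
they all act on $k$. They then act $K$-linearly on $K_k$ and preserve $V_k$
for every $F$-subspace $V\subseteq K$. We write $\perp$ for orthogonals in
$V_k$ with respect to $b$, and $\rad V_k$ for the radical of $b$ on $V_k$.

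\begin{lem}\label{diff}
Let $x\in\rad V_k$, and let $T_x$ be the $k$-span of
$\partial_1x,\ldots,\partial_Nx$.
\begin{enumerate}
\item[(i)] $T_x^\perp=\{y\in V_k\,|\,xy\in k\}$.
\item[(ii)] If $x$ is a unit of $K_k$, then $\rad V_k=kx$ and
$V_k=kx+T_x$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in V$, differentiating $\lambda(xy)=0$ gives
$b(\partial_ix,y)=\lambda_i(xy)$. By linearity this holds for all
$y\in V_k$. The common kernel of the $\lambda_i$ on $K_k$ is $k$, whence
(i). If $x$ is a unit, then $x^{-1}\in kx$, and (i) gives $T_x^\perp=kx$.
Hence $\rad V_k=kx$ and $T_x+\rad V_k=T_x^{\perp\perp}=V_k$.
\end{proof}

Suppose now that $\dim V$ is odd. Then $\rad V_{F(t)}\neq0$, and as $K(t)$
is a field, the lemma shows that this radical is a line. Let
$$p_V\in V[t]\subseteq K[t]$$
be a generator whose coordinates in a basis of $V$ are coprime in $F[t]$.
It is unique up to a factor in $F^*$. Explicitly, it is the vector of
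submaximal Pfaffians of the Gram matrix of $b$, divided by their greatest
common divisor. This polynomial is our substitute for the determinant.

\begin{lem}\label{pv}
The coefficients of $p_V$ span $V$ over $F$. Furthermore, $p_V$ is
squarefree in $K[t]$ and all its prime factors are ramified.
\end{lem}

\begin{proof}
If $p_V\in V'[t]$ for a subspace $V'\subseteq V$, then also
$\partial_ip_V\in V'[t]$, and Lemma \ref{diff}(ii) gives $V'=V$. If $\rho$
were an unramified or a repeated prime factor of $p_V$, then a prime
element of $F[t]$ would divide $p_V$ in $K[t]$. It would then divide all
coordinates of $p_V$, which is impossible.
\end{proof}

The main point is that a single isotropy index decides whether a prime
factor of $p_V$ also divides $p_W$.

\begin{prop}\label{factor}
Let $V,W\subseteq K$ be subspaces of the same odd dimension. Let $\rho$ be
a prime factor of $p_V$ and put $k=F_\rho$. If
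$i((\phi_V)_k)=i((\phi_W)_k)$, then $\rho$ divides $p_W$.
\end{prop}

\begin{proof}
We have $K_k=K[t]_{(\rho)}/(\rho^2)$. Let $P$ be its residue field, and
denote reduction to $P$ by a bar. Multiplication by $\rho$ identifies $P$
with the maximal ideal $\rho K_k$. Define a $k$-linear map $\ell:P\to k$ by
$\ell(a)=\lambda(\rho a)$, and for a subspace $S\subseteq P$ put
$S^\circ=\{y\in P\,|\,\ell(Sy)=0\}$. Let
$$A=\{a\in P\,|\,\rho a\in V_k\},\qquad B=\overline V^{\,\circ},$$
where $\overline V$ is the image of $V_k$ in $P$. Define $A'$ and $B'$ in
the same way from $W$. By \eqref{defect} and the hypothesis,
$\dim A=\dim A'$, and so $\dim\overline V=\dim\overline W$.

For $a\in A$ and $y\in V_k$ we have $b(\rho a,y)=\ell(a\bar y)$. Hence
$\rad V_k\cap\rho K_k=\rho(A\cap B)$. The image of $p_V$ is a nonzero
element of $\rad V_k$. If it is a unit, it spans $\rad V_k$ by
Lemma \ref{diff}(ii). Consequently
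\begin{equation}\label{crit}
\rho\mid p_V\ \Longleftrightarrow\ A\cap B\neq0,\qquad\text{and likewise}
\qquad\rho\mid p_W\ \Longleftrightarrow\ A'\cap B'\neq0.
\end{equation}
If $\ell=0$, then $B=B'=P$ and we are done. So assume $\ell\neq0$. The
pairing $\ell(xy)$ on the field $P$ is then nondegenerate, and
$\dim B=\dim B'$.

Let $T\subseteq P$ be the $k$-span of the elements
$\overline{\partial_i\rho}$, and put $C=T^\circ$. For $a\in A$, the vector
$\partial_i(\rho a)\in V_k$ reduces to $a\,\overline{\partial_i\rho}$. Thus
$AT\subseteq\overline V$, which implies $AB\subseteq C$. Since $C$ depends
only on $\rho$, the same argument gives $A'B'\subseteq C$.

Choose a nonzero $s\in A\cap B$ and apply Lemma \ref{diff}(i) to
$x=\rho s$. For $y\in V_k$ the product $xy$ is nilpotent, so it lies in $k$
if and only if it vanishes, that is, if and only if $\bar y=0$. Hence
$T_x^\perp=\rho A$. It follows that $\rad V_k\subseteq\rho A$ and
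$T_x+\rad V_k=(\rho A)^\perp$. Reducing the last equality modulo $\rho$,
we obtain
$$sT=\overline V\cap A^\circ.$$
Taking orthogonals in $P$ gives $s^{-1}C=A+B$. Now Lemma \ref{hopf} shows
that $A'\cap B'\neq0$, and \eqref{crit} finishes the proof.
\end{proof}

\begin{theorem}\label{tsodd}
Vishik equivalent anisotropic totally singular forms of odd dimension are
similar. More precisely, let $V,W\subseteq K$ be subspaces of the same odd
dimension. Suppose that $i((\phi_V)_k)=i((\phi_W)_k)$ for all extensions
$k/F$ for which the maximal ideal of $K_k$ is principal. Then $W=\gamma V$
for some $\gamma\in K^*$.
\end{theorem}

\begin{proof}
By Proposition \ref{factor} and symmetry, $p_V$ and $p_W$ have the same
prime factors. Both are squarefree, so $p_W=\gamma p_V$ with
$\gamma\in K^*$. Comparing the spans of the coefficients gives
$W=\gamma V$.
\end{proof}

\section{Rational maps between quadrics with a common value}

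Call a scheme of finite type over a field \emph{even} if all its closed
points have even degree. Anisotropic quadrics are even by Springer's
theorem, and any scheme that maps to an even scheme is even. Call a variety
$U$ \emph{complete modulo $2$} if it is open in a complete variety with
even complement. The localization sequence then gives a well defined map
$$\deg:\CH_0(U)\longrightarrow\mathbb Z/2.$$
This way of working on the smooth locus is due to Totaro, and the following
lemma is adapted from his proof of \cite[Th.~3.1]{t}.

\begin{lem}\label{sphere}
Let $q=\HH\perp q_1$ be a form over a field $L$, with $q_1$ anisotropic of
dimension $d\geq1$. Let $Y\subseteq X_q$ be a smooth open subvariety with
even complement, let $p\in Y(L)$, and let $\Delta\subseteq Y\times Y$ be
the diagonal. Let $U$ be a smooth $L$-variety of dimension $d$ that is
complete modulo $2$. Then for all morphisms $f_1,f_2:U\to Y$,
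$$\deg\,(f_1,f_2)^*[\Delta]=\deg f_1^*[p]+\deg f_2^*[p]
\quad\text{in }\mathbb Z/2.$$
\end{lem}

\begin{proof}
Choose coordinates with $q=xy+q_1(z)$ and $p=(1:0:0)$, and let
$D=Y\cap\{y=0\}$. Then $(Y\setminus D)^2$ is open in $\mathbb A^{2d}$, so
its Chow group of $d$-cycles vanishes. Hence $[\Delta]$ is a linear
combination of classes of $d$-dimensional subvarieties $Z$, each contained
in $D\times Y$ or in $Y\times D$.

Suppose $Z\subseteq D\times Y$ and $Z\neq p\times Y$. Projection from $p$
in the first factor gives a rational map $Z\dashrightarrow X_{q_1}$. The
closure $\widetilde Z$ of its graph is even, and it is proper and
birational over $Z$. The class $(f_1,f_2)^*[Z]$ is the push-forward of a
zero-cycle on $U\times_{Y\times Y}\widetilde Z$ \cite[Prop.~8.1.1]{f}, so
it has even degree. The same applies to the second factor. Therefore
$$\deg\,(f_1,f_2)^*[\Delta]=n_1\deg f_1^*[p]+n_2\deg f_2^*[p]$$
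with $n_1,n_2\in\mathbb Z/2$ independent of $U,f_1,f_2$. Taking $U=Y$, with
$f_1$ the identity and $f_2$ constant, gives $n_1=1$. By symmetry, $n_2=1$.
\end{proof}

Two quaternion algebras and their Brauer sum cannot all be nonsplit and have
the same splitting fields. The next proposition generalizes this fact,
which is the case $n=0$, $\dim\sigma=1$.

\begin{prop}\label{three}
Let $\sigma$ be totally singular of dimension $s\geq1$, let $\alpha,\beta$
be nonsingular of the same dimension $n\geq0$, and let $c,e,e'\in F$.
Suppose that the forms
$$\phi=\alpha\perp[c,e]\perp\sigma,\qquad
\psi=\beta\perp[c,e']\perp\sigma,$$
$$\eta=\alpha\perp\beta\perp[c,e+e']\perp\sigma$$
are anisotropic and that $\phi\approx\psi\approx\eta$. Then
$i_1(\eta)\neq n+1$.
\end{prop}

\begin{proof}
Assume $i_1(\eta)=n+1$, and put $d=n+s$ and $L=F(\phi)$. Then
$\Izh\eta=d+1$. The subform $\chi=\alpha\perp[c,e+e']\perp\sigma$ of $\eta$
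has codimension $n$, so $\chi\approx\eta$. The forms $\phi,\psi,\chi$ have
dimension $d+2$, and thus first index $i_1=1$ by Theorem \ref{kmt}(ii).
Theorem \ref{kmt} has three further consequences.
\begin{enumerate}
\item[(a)] If $U\subseteq X_\phi$ is a nonempty open subvariety defined
over $F$, then the complement of $U_L$ is even.
\item[(b)] The forms $\alpha\perp\qf{c}\perp\sigma$ and
$\beta\perp\qf{c}\perp\sigma$ stay anisotropic over $L$.
\item[(c)] Rational maps from $X_\phi$ to $X_\psi$ and to $X_\chi$ exist,
and they are dominant of odd degree.
\end{enumerate}
Indeed, by part (i) every complete even $F$-variety of dimension less than
$d$ stays even over $L$. This gives (a), (b) and the dominance in (c). There
are likewise dominant maps in the opposite direction, and composing with
them we get the parity in (c) from part (iii).

The polynomial $\wp(x,z)=cx^2+x+\sigma(z)$ is additive. Setting the second
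coordinate of each displayed binary form equal to $1$, we obtain smooth
affine open subvarieties of the four quadrics:
\begin{align*}
Y_\phi&:\ \alpha(u)+\wp(x,z)=e,&
Y_\psi&:\ \beta(u')+\wp(x',z')=e',\\
Y_\eta&:\ \alpha(u)+\beta(u')+\wp(x,z)=e+e',&
Y_\chi&=Y_\eta\cap\{u'=0\}.
\end{align*}
They are geometrically integral, and there is an addition morphism
$$\mu:Y_\phi\times Y_\psi\to Y_\eta,\quad
\bigl((u,x,z),(u',x',z')\bigr)\mapsto(u,u',x+x',z+z').$$

Let $U\subseteq Y_\phi$ be a nonempty open $F$-subvariety, which we shrink
whenever necessary. By (c) there are morphisms $f:U\to Y_\psi$ and
$h_0:U\to Y_\chi$ of odd degree. For any $L$-points $p'$ of $Y_\psi$ and
$p''$ of $Y_\chi$ we have
\begin{equation}\label{odd}
\deg f_L^*[p']=\deg\,(h_0)_L^*[p'']=1.
\end{equation}
To see this, take the closure of the graph of $f$ in $X_\phi\times Y_\psi$.
It is proper over $Y_\psi$, so its Gysin pull-back to $p'$ is a zero-cycle
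whose degree is that of $f$. The part of this cycle outside $U_L$ has even
degree by (a). The argument for $h_0$ is the same.

The form $\eta_L$ is isotropic, so it has a totally isotropic subspace $I$
of dimension $n+1$. As $\sigma_L$ is anisotropic, $\PP(I)$ is a closed
subvariety of $M_L$ of codimension $d$, where $M$ is the smooth locus of
$X_\eta$. For an $F$-morphism $h:U\to M$ put
$$\delta(h)=\deg h_L^*[\PP(I)]\in\mathbb Z/2.$$
By (a), this is defined and does not change when $U$ is shrunk.

\medskip
\noindent\emph{The value $\delta(h)$ is independent of $h$.}
Two morphisms $U\to M$ correspond generically to isotropic vectors
$v_0,v_1$ of $\eta$ over $F(U)$ that lie outside the radical. The quadric
is rational over the infinite field $F(U)$, so there is an isotropic vector
$v_2$ orthogonal to neither. Let $w\neq0$ lie in the radical. For $j=0,1$,
the span of $v_j,v_2,w$ cuts out a smooth conic through the rational points
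$[v_j]$ and $[v_2]$. This conic lies in $M_{F(U)}$, since the span meets the
radical only in the anisotropic line through $w$. After shrinking $U$, the
two morphisms are therefore linked by two morphisms $U\times\PP^1\to M$.
Hence they induce the same pull-back on Chow groups.

\medskip
\noindent\emph{A morphism with $\delta=1$.}
By (b), $I$ meets neither of the two subspaces carrying
$\alpha\perp\qf{c}\perp\sigma$ and $\beta\perp\qf{c}\perp\sigma$. Both have
codimension $n+1$. So $I^0=\PP(I)\cap(Y_\eta)_L$ is an affine space on which
$u$ and $u'$ are each a system of coordinates:
$$I^0=\{(u,g_1(u),g_2(u),g_3(u))\},$$
where the $g_j$ are affine maps and $g_1$ is invertible. In particular,
$I^0$ meets $(Y_\chi)_L$ in one reduced $L$-point. By \eqref{odd},
$\delta(h_0)=1$.

\medskip
\noindent\emph{A morphism with $\delta=0$.}
Since $I^0\subseteq(Y_\eta)_L$ and $\wp$ is additive, the affine isomorphism
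$$g(u,x,z)=(g_1(u),\,x+g_2(u),\,z+g_3(u))$$
pulls the equation of $Y_\psi$ back to that of $Y_\phi$. It thus defines an
isomorphism $g:(Y_\phi)_L\to(Y_\psi)_L$. The scheme $\mu_L^{-1}(I^0)$ is
the graph of $g$, which is smooth of codimension $d$. So $\mu_L^*[I^0]$ is
the class of this graph.

Let $\iota:U\to Y_\phi$ be the inclusion and put $h_1=\mu\circ(\iota,f)$.
Since $i_1(\phi)=1$, Lemma \ref{sphere} applies to $(Y_\phi)_L$ and any
point $p\in Y_\phi(L)$. Together with \eqref{odd} it gives
$$\delta(h_1)=\deg\,(\iota_L,g^{-1}f_L)^*[\Delta]
=\deg\iota_L^*[p]+\deg f_L^*[g(p)]=1+1=0.$$
This contradicts $\delta(h_1)=\delta(h_0)$.
\end{proof}

\section{Similarity of arbitrary forms of odd dimension}

Once the radicals have been matched, no further scaling is needed.

\begin{theorem}\label{iso}
Let $\sigma$ be an anisotropic totally singular form of odd dimension $s$.
Let $\phi=\phi_{\ns}\perp\sigma$ and $\psi=\psi_{\ns}\perp\sigma$, where
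$\phi_{\ns}$ and $\psi_{\ns}$ are nonsingular of the same dimension. If
$i(\phi_E)=i(\psi_E)$ for every separable extension $E/F$, then
$\phi\cong\psi$.
\end{theorem}

\begin{proof}
Put $\eta=(\phi_{\ns}\perp\psi_{\ns}\perp\sigma)_{\an}$, and write
$\dim\phi=2r+s$ and $\dim\eta=2r'+s$. By \eqref{witt}, we must show $r'=0$.
Among all counterexamples over all fields, choose one with $r$ minimal and,
subject to this, with $r'$ minimal. Then $0<r'\leq2r$. The forms $\phi$ and
$\psi$ are anisotropic, as otherwise we could remove a hyperbolic plane from
both.

The hypotheses are preserved under separable extensions, in particular over
$F(\eta)$ and $F(\phi)$. By minimality, $\phi$ and $\psi$ become isometric
over each of these two fields. Hence $i_1(\eta)=r'$, and $\eta$ is isotropic
over $F(\phi)$. The hypothesis also gives $\phi\approx\psi$.

We have $\Izh\eta=r'+s$. If $r'>1$, this number is even by
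Theorem \ref{ht}. So $r'$ is odd in any case, and $m=2r-r'$ is odd and
positive. Let $j=i_1(\phi)\leq r$. By Theorem \ref{kmt}(ii),
$$0\leq\Izh\eta-\Izh\phi=j-m<j.$$
In particular $m\leq r$, so that $j\leq r\leq r'$. By Theorem \ref{ht}, the
least power of $2$ that is $\geq j$ divides both $\Izh\phi$ and $\Izh\eta$.
Their difference must then be zero. Using Theorem \ref{kmt}(ii) again, we
obtain
\begin{equation}\label{stb}
\phi\approx\psi\approx\eta,\qquad i_1(\phi)=i_1(\psi)=m.
\end{equation}

The form $\phi_{\ns}\perp\psi$ has a totally isotropic subspace of dimension
$m$. It meets the anisotropic subforms $\psi$ and $\phi_{\ns}\perp\sigma$
trivially. So it is the graph of an isometry from a subform of $\phi_{\ns}$
onto a subform of $\psi$ that meets the radical trivially. Write this common
subform as $\tau\perp\qf{c_1,\ldots,c_l}$ with $\tau$ nonsingular. As $m$ is
odd, $l\geq1$. Completing the vectors with values $c_1,\ldots,c_l$ to
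symplectic families, we get
\begin{align*}
\phi&\cong\tau\perp\alpha\perp[c_1,e_1]\perp\ldots\perp[c_l,e_l]\perp\sigma,\\
\psi&\cong\tau\perp\beta\perp[c_1,e'_1]\perp\ldots\perp[c_l,e'_l]\perp\sigma,
\end{align*}
with $\alpha,\beta$ nonsingular of dimension $n=2r-m-l=r'-l$. The relation
$[c,e]\perp[c,e']\cong\HH\perp[c,e+e']$ and a count of dimensions yield
$$\eta\cong\alpha\perp\beta\perp[c_1,e_1+e'_1]\perp\ldots
\perp[c_l,e_l+e'_l]\perp\sigma.$$
Put $\sigma'=\qf{c_2,\ldots,c_l}\perp\sigma$ and consider the subforms
$$\phi'=\alpha\perp[c_1,e_1]\perp\sigma',\qquad
\psi'=\beta\perp[c_1,e'_1]\perp\sigma',$$
$$\eta'=\alpha\perp\beta\perp[c_1,e_1+e'_1]\perp\sigma'.$$
Their codimensions in $\phi$, $\psi$ and $\eta$ are $m-1$, $m-1$ and
$l-1<r'$. By \eqref{stb}, $\phi'\approx\psi'\approx\eta'\approx\eta$.
Finally,
$$i_1(\eta')=\dim\eta'-\Izh\eta=r'-l+1=n+1,$$
which contradicts Proposition \ref{three}.
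\end{proof}

\begin{theorem}\label{main}
Let $\phi$ and $\psi$ be anisotropic quadratic forms of the same odd
dimension over a field $F$ of characteristic $2$. Then $\phi$ and $\psi$ are
similar if and only if $i(\phi_E)=i(\psi_E)$ for every field extension
$E/F$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Conversely, suppose it holds. Write
$\phi\cong\phi_{\ns}\perp\sigma$ with $\dim\phi_{\ns}=2r$ and
$\dim\sigma=s$, so $s$ is odd. Nonsingular forms over a separably closed
field are hyperbolic. Thus, for any $E/F$ with separable closure $E_s$,
$$i(\phi_{E_s})=r+i(\sigma_{E_s})=r+i(\sigma_E).$$
For $E$ algebraically closed this equals $r+s-1$, which together with
$\dim\phi$ determines $r$ and $s$. The same formula then shows that the
radicals of $\phi$ and $\psi$ are Vishik equivalent. By Theorem \ref{tsodd},
there is $c\in F^*$ such that $c\psi$ has radical isometric to $\sigma$.
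Theorem \ref{iso} gives $\phi\cong c\psi$.
\end{proof}

\section{Forms of even dimension}

In characteristic not $2$, the standard source of Vishik equivalent
nonsimilar forms is a decomposition of a Pfister form into two halves (see
\cite{i2}). A version of this construction shows that the parity hypothesis
in Theorems \ref{iso} and \ref{main} is needed however large the radical is.

\begin{prop}\label{counter}
Let $s\geq4$ be even and let $n\geq s-1$. Over
$F=\mathbb F_2(a_1,\ldots,a_n,e)$ there are anisotropic forms of dimension
$2^n$, with the same radical of dimension $s$, that are Vishik equivalent but
not similar.
\end{prop}

\begin{proof}
The Pfister form $\pi=\pff{a_1,\ldots,a_n}_b\otimes[1,e]$ is anisotropic of
dimension $2^{n+1}$, and it contains $\sigma=\qf{1,a_1,\ldots,a_{s-1}}$. The
orthogonal of $\sigma$ in $\pi$ has radical $\sigma$ and a nonsingular part
of dimension $2^{n+1}-2s$, which is a positive multiple of $4$. Write this
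orthogonal as $\alpha\perp\beta\perp\sigma$ with $\alpha,\beta$ nonsingular
of equal dimension. The forms $\phi=\alpha\perp\sigma$ and
$\psi=\beta\perp\sigma$ are the restrictions of $\pi$ to subspaces $S$ and
$S^\perp$ of dimension $2^n$.

If $\pi_E$ is anisotropic, so are $\phi_E$ and $\psi_E$. Otherwise $\pi_E$
is hyperbolic, and each totally isotropic subspace lies in one of dimension
$2^n$, say $M$. Since $M=M^\perp$,
$$\dim(M\cap S_E^\perp)=2^{n+1}-\dim(M+S_E)=\dim(M\cap S_E).$$
Maximizing over $M$ gives $i(\phi_E)=i(\psi_E)$.

Suppose $\phi\cong c\psi$. Then $c\sigma\cong\sigma$, so $c$ and all $ca_j$
with $j<s$ lie in the $F^2$-span of $1,a_1,\ldots,a_{s-1}$. Comparing
coefficients of the monomials $a_ia_j$ with $i\neq j$ shows that
$c\in F^{*2}$. Hence $\phi\cong\psi$. By \eqref{witt}, the subform
$\alpha\perp\beta\perp\sigma$ of $\pi$ is then isotropic, a contradiction.
\end{proof}

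These examples are never totally singular. For totally singular forms,
Theorem \ref{tsodd} extends to multiples of quasi-Pfister forms
$\pff{a_1,\ldots,a_n}=\bigotimes\qf{1,a_i}$, by a reduction of the kind used
in \cite{z}.

\begin{cor}\label{multiple}
Let $\phi$ and $\psi$ be Vishik equivalent anisotropic totally singular
forms. If $\phi\cong\pff{a_1,\ldots,a_n}\otimes\sigma$ with $\dim\sigma$ odd,
then $\phi$ and $\psi$ are similar.
\end{cor}

\begin{proof}
Put $P=F(\sqrt{a_1},\ldots,\sqrt{a_n})$, and write $\phi=\phi_V$,
$\psi=\phi_W$ with $P,V,W\subseteq K$. Then $V$ is a $P$-space of odd
dimension. The $P$-spaces $V$ and $PW$ carry the Vishik equivalent forms
$(\phi_P)_{\an}$ and $(\psi_P)_{\an}$. Theorem \ref{tsodd} for $K/P$ gives
$PW=\gamma V$, and comparing dimensions over $F$ gives $W=\gamma V$.
\end{proof}

For the forms in the next theorem, much less than Vishik equivalence is
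needed. Its hypothesis holds for example for $\qf{1,a_1,\ldots,a_{m-1}}$
with $m\geq4$ and the $a_i$ $2$-independent, that is, for the minimal forms
of \cite{z}. The inclusion $\bar u\overline V\subseteq\overline W$ in the
proof is a special case of a result of Scully \cite{s}. We combine it with a
second order condition.

\begin{theorem}\label{rigid}
Let $\phi$ and $\psi$ be anisotropic totally singular forms of the same
dimension $m\geq4$. Suppose that $i_1(\phi)=1$ and
$i_1((\phi_{F(\phi)})_{\an})=1$. If $\psi$ is isotropic over $F(\phi)$, then
$\phi$ and $\psi$ are similar.
\end{theorem}

\begin{proof}
Write $\phi=\phi_V$ and $\psi=\phi_W$. Let $v_1,\ldots,v_m$ be a basis of
$V$, put $v=\sum x_iv_i\in K[x]$, and let $k$ be the fraction field of
$F[x]/(v^2)$. This field is purely transcendental over $F(\phi)$. The
maximal ideal of $K_k$ is $vK_k$. As in \S~4, let $P$ be the residue field,
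and let $\overline V,\overline W\subseteq P$ be the images of $V_k,W_k$.

An isotropic vector of $W_k$ gives, after clearing denominators, an identity
$w=uv$ with $w\in W[x]$, $u\in K[x]$ and $v\nmid u$. For $a=\sum y_iv_i$ put
$\partial_a=\sum y_i\,\partial/\partial x_i$. The coefficients of
$\varepsilon$ and $\varepsilon^2$ in
$w(x+\varepsilon y)=u(x+\varepsilon y)(v+\varepsilon a)$ show that
\begin{equation}\label{taylor}
ua+(\partial_au)v\in W_k,\qquad(\partial_au)a\in W_k+vK_k
\end{equation}
for all $a\in V_k$, and likewise over every extension of $k$. The first
relation gives $\bar u\overline V\subseteq\overline W$. Equality holds, since
$\dim\overline V=m-1\geq\dim\overline W$. In particular
$W_k\cap vK_k=kw$.

Define a $k$-linear map $\theta:V_k\to P$ by
$\theta(a)=\overline{\partial_au}/\bar u$. Taking $a=v$ in \eqref{taylor}
shows that $\theta(v)\in k$. After adding a $k$-valued linear form, $\theta$
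therefore induces a map $\theta':\overline V\to P$. By the second relation
in \eqref{taylor}, $a\,\theta'(a)\in\overline V_{k'}$ for all extensions
$k'/k$ and all $a\in\overline V_{k'}$.

We claim that there is $\xi\in P$ with $\theta'(a)\in\xi a+k$ for all
$a\in\overline V$. Let $a_1,\ldots,a_{m-1}$ be a basis of $\overline V$, put
$b_i=\theta'(a_i)$, and consider $a=\sum z_ia_i$ and $b=\sum z_ib_i$ in
$P[z]$. Over the fraction field $k'$ of $k[z]/(a^2)$, the vector
$ab\in\overline V_{k'}$ has square zero. By the second hypothesis on $\phi$
it lies in $k'a$. Thus $gb=f+ah$ for some $f,g\in k[z]$ and $h\in P[z]$ with
$a\nmid g$. Apply $d:P\to\Omega_{P/k}$ to the coefficients. This gives
$da\wedge db=0$ on the hyperplane $H=\{a=0\}$ of $P^{m-1}$.

The image of the linear map $da:H\to\Omega_{P/k}$ is spanned by the
$d(a_i/a_1)$. It has dimension at least $2$, because the $a_i/a_1$ generate
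an extension of $k$ of degree at least $m-1>2$. Two pointwise dependent
linear maps, one of which has rank at least $2$, are proportional. So
$db=\xi\,da$ on $H$ for some $\xi\in P$. Put $b'_i=b_i+\xi a_i$. Then
$\sum z_i\,db'_i$ vanishes on $H$, that is, $db'_i=(a_i/a_1)\,db'_1$.
Differentiating gives $d(a_i/a_1)\wedge db'_1=0$ for all $i$, whence
$db'_1=0$. So all $db'_i$ vanish and all $b'_i$ lie in $k$, as claimed.

It follows that $\theta(a)\in\xi\bar a+k$ for all $a\in V_k$. Since
$uv\in W_k$, the first relation in \eqref{taylor} now reads
$u(1+\xi v)V_k\subseteq W_k$. The formation of the vector space
$\{\gamma\in K\,|\,\gamma V\subseteq W\}$ commutes with extension of scalars,
so this space is nonzero. Hence $W=\gamma V$ for some $\gamma\in K^*$.
\end{proof}

We do not know whether all Vishik equivalent totally singular forms of even
dimension are similar. Our last example shows that the more precise
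statement in Theorem \ref{tsodd} fails in even dimension, so a proof would
have to use a larger class of field extensions.

\begin{exam}
Let $F=\mathbb F_2(a,b,c,d)$ and $K=F^{1/2}$, and let $V,W\subseteq K$
correspond to
$$\phi=\qf{1,a,b,ab,c,ac,d,cd},\qquad
\psi=\qf{bc,abc,ad,bd,abd,acd,bcd,abcd}.$$
Let $\lambda_0:K\to F$ be the coefficient of $1$ in the monomial basis. Then
$W$ is the orthogonal of $V$ for the nondegenerate pairing $\lambda_0(xy)$.
If the maximal ideal $\mathfrak m$ of $K_k$ is principal and nonzero, it has
dimension $8$ and square zero, so it is its own orthogonal. Then
$\dim(V_k\cap\mathfrak m)=\dim(W_k\cap\mathfrak m)$, and
$i(\phi_k)=i(\psi_k)$ by \eqref{defect}. Yet $\phi$ and $\psi$ are not
similar, since over $F(\sqrt a,\sqrt b)$ their anisotropic parts have
dimensions $4$ and $3$.
\end{exam}

\end{document}
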